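\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\Jac}{\mathcal J}

\title[Jacobi-Finiteness and an Exchange Argument]
{Obstructions to Jacobi-Finiteness by an Exchange Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the matrix Golod--Shafarevich--Vinberg inequality of
Chang and Tang, and of their theorem that certain $2$-acyclic quivers carry no
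Jacobi-finite potential. In place of counting dimensions along a filtration,
we minimize the weight of a spanning set of paths and apply the Steinitz
exchange lemma. The arrows may be given arbitrary positive weights. As a
result, the obstruction for the circulant quivers $Q_{2,n}$ extends from
$n\geq10$ to $n\geq8$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Quivers with potentials were introduced by Derksen, Weyman and Zelevinsky
\cite{DWZ} in order to interpret the mutations of cluster algebras in terms of
representations. A potential $W$ on a quiver $Q$ determines a completed
Jacobian algebra $\Jac(Q,W)$. When this algebra has finite dimension, $W$ is
said to be \emph{Jacobi-finite}, and Amiot's construction \cite{Amiot} produces
a Hom-finite cluster category. To follow all mutations of $Q$ one needs $W$ to
be \emph{non-degenerate}, and over an uncountable field this can be arranged
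for any $2$-acyclic quiver \cite[Corollary~7.4]{DWZ}. Schr\"oer
\cite[Question~4.55]{Schroer} asked whether the two requirements are always
compatible.

\begin{question}\label{question}
Does every finite $2$-acyclic quiver carry a potential over $\mathbb C$ that is
both non-degenerate and Jacobi-finite?
\end{question}

Chang and Tang \cite{CT} showed that the answer is no. Their tool belongs to
the line of inequalities that begins with Golod and Shafarevich \cite{GS}. For
one vertex, nonhomogeneous relations were treated by Vinberg \cite{Vinberg},
and sharper bounds for potentials were given by Iyudu and Shkarin \cite{IS}.
For several vertices, the graded case is due to Etingof and Eu \cite{EE} and to
Gaddis and Rogalski \cite{GR}. The inequality of Chang and Tang allows several
vertices and nonhomogeneous relations at once; see
Section~\ref{sec:preliminaries} for the notation.

\begin{theorem}[{\cite[Theorem~1.2]{CT}}]\label{theorem:matrix}
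Let $Q$ be a finite quiver with $n$ vertices and adjacency matrix $M$. Suppose
that the quotient $A$ of $\widehat{KQ}$ by the closed ideal generated by
endpoint-homogeneous relations $r_1,\ldots,r_m\in\m^2$ is finite-dimensional.
Then for each $0<\rho<1$ some vector $H\in\mathbb R_{\geq1}^n$ satisfies
\begin{equation}\label{eq:matrix}
\one\leq\bigl(\mathbf I_n-\rho M^\top+R(\rho)\bigr)H .
\end{equation}
\end{theorem}

The purpose of this paper is to give a simpler proof. In \cite{CT}, $H$ is a
value of the Hilbert series of the radical filtration. The inequality is
obtained there by finding generators for the kernel of a multiplication map,
showing that this map is strict for suitably shifted filtrations, computing
the graded layers, and summing by parts. The standard proofs for one vertex,
presented concisely by Anick and Dicks \cite{AD}, also estimate a dimension at
every level of a filtration and then combine the estimates.

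We use no filtered exact sequence and compute no dimension. Give a path of
length $q$ the weight $\rho^q$, and \emph{define} $H_i$ to be the infimum of
the total weights of the sets of paths that span $e_iA$. The exchange lemma
lets us trade each multiple of a relation for just one of its paths. This
produces new spanning sets of paths, and \eqref{eq:matrix} expresses the fact
that they cannot weigh less than the infimum.

The argument is unchanged when different arrows have different weights, and
this enlarges the list of counterexamples. For $n\geq2k+1$, let $Q_{k,n}$ be the
$2$-acyclic quiver on $\mathbb Z/n\mathbb Z$ with one arrow $i\to i+\sigma$ for
each vertex $i$ and each \emph{step} $\sigma\in\{1,\ldots,k\}$.

\begin{theorem}\label{theorem:examples}
Let $K$ be any field. Then $\Jac(Q,W)$ is infinite-dimensional for all
potentials $W$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
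\item $Q$ is finite and $2$-acyclic, with $d$ incoming and $d$ outgoing arrows
at every vertex, where $d\geq4$;
\item $Q=Q_{2,n}$ with $n\geq8$;
\item $Q=Q_{k,n}$ with $k\geq3$ and $n\geq2k+1$.
\end{enumerate}
\end{theorem}

Case (i) and case (ii) for $n\geq10$ make up \cite[Theorem~1.3]{CT}. The quiver
$Q_{3,9}$ is also treated in \cite{CT}, where it is the smallest example without
parallel arrows; case (iii) supplies such an example with seven vertices.

Several ingredients are borrowed. The decomposition in Step~1 of our proof is
the classical starting point of the Golod--Shafarevich method; see
\cite{Vinberg} and \cite[Section~2.1]{Ershov}. Generators of unequal weights
appear in Koch's book \cite{Koch}. The idea of measuring an object by its
lightest generating set comes from the weighted rank of pro-$p$ groups of
Ershov and Jaikin-Zapirain \cite{EJ}, who prove a weighted Schreier formula and
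give their own proof that Golod--Shafarevich groups are infinite
\cite[Section~4.1]{EJ}. Our contribution is to minimize over spanning sets of
paths, for which the exchange lemma can replace the dimension count.

Section~\ref{sec:preliminaries} contains the notation and the exchange lemma.
Theorem~\ref{theorem:matrix} is proved in Section~\ref{sec:inequality} and
specialized to potentials, in its weighted form, in Section~\ref{sec:jacobian}.
Theorem~\ref{theorem:examples} is deduced in Section~\ref{sec:examples}. None of
the proofs depends on a cited result.

\section{Preliminaries}\label{sec:preliminaries}

Our conventions agree with those of \cite{CT}.

\subsection{Completed path algebras and relations}

Fix a field $K$ and a finite quiver $Q$ with $n\geq1$ vertices. An arrow $a$
goes from $s(a)$ to $t(a)$, and $M_{ij}$ counts the arrows from $i$ to $j$. The
completed path algebra $F=\widehat{KQ}$ consists of all possibly infinite linear
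combinations of paths. We multiply from right to left, so a path from $j$ to $i$
lies in $e_iFe_j$. A path \emph{occurs} in an element of $F$ if its coefficient
is nonzero. The arrow ideal is $\m=\bigoplus_a aF$, and $\m^q$ consists of the
elements in which no path of length less than $q$ occurs. The closure of a
subspace $U$ is $\bigcap_q(U+\m^q)$. We write $KB$ for the linear span of a set
$B$.

Given relations $r_\lambda\in e_{i_\lambda}\m e_{j_\lambda}$ for
$1\leq\lambda\leq m$, we put
\[
\I=\overline{\textstyle\sum_\lambda Fr_\lambda F}\subseteq\m,
\qquad A=F/\I .
\]
Let $d_\lambda$ be the least length of a path occurring in $r_\lambda$, with
$d_\lambda=\infty$ if $r_\lambda=0$. The $(i,j)$ entry of $R(\rho)$ is the sum of
$\rho^{d_\lambda}$ over all $\lambda$ with $(i_\lambda,j_\lambda)=(i,j)$, where
$\rho^\infty=0$. In \eqref{eq:matrix}, $\mathbf I_n$ is the identity matrix,
$\one$ is the all-ones column, and the inequality is read entry by entry.

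\subsection{Quivers with potentials}

A quiver is \emph{$2$-acyclic} if all its oriented cycles have length at least
$3$. A \emph{potential} $W$ on such a quiver is a possibly infinite linear
combination of oriented cycles. Its cyclic derivative with respect to an arrow
$a$ is computed term by term from the rule
\[
\partial_a(a_l\cdots a_1)=\sum_{q\,:\,a_q=a}a_{q-1}\cdots a_1a_l\cdots a_{q+1}.
\]
The algebra $\Jac(Q,W)$ is the quotient $A$ defined by the relations
$\partial_aW$, one for each arrow. All we shall use about them is that
$\partial_aW\in e_{s(a)}\m e_{t(a)}$.

\subsection{The exchange lemma}

We need Steinitz's lemma in the following form.

\begin{lemma}\label{lemma:exchange}
Let $z$ be a member of a family that spans a vector space, and suppose that $z$
is a linear combination of vectors $y_1,\ldots,y_l$. Then $z$ can be either
deleted or replaced by one of the $y_q$ so that the family still spans.
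\end{lemma}

\begin{proof}
Let $Y$ be the span of the other members. If $z\in Y$, delete $z$. Otherwise $Y$
is a hyperplane, and some $y_q$ lies outside it.
\end{proof}

\section{The matrix Golod--Shafarevich inequality}\label{sec:inequality}

A \emph{weight function} assigns a real number $w(a)>0$ to each arrow. The
weight $w(p)$ of a path is the product of the weights of its arrows, so that
$w(e_i)=1$. For a finite set $B$ of paths we put $w(B)=\sum_{p\in B}w(p)$.

\begin{theorem}\label{theorem:weighted}
Let $w$ be a weight function, and let $c_1,\ldots,c_m\geq0$ be real numbers such
that every path occurring in $r_\lambda$ has weight at most $c_\lambda$. If $A$
is finite-dimensional, then there are real numbers $H_i\geq1$ such that, at each
vertex $i$,
\begin{equation}\label{eq:weighted}
1+\sum_{t(a)=i}w(a)H_{s(a)}\leq H_i+\sum_{i_\lambda=i}c_\lambda H_{j_\lambda}.
\end{equation}
\end{theorem}

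\begin{proof}
The images of the ideals $\m^q$ in $A$ form a descending chain, whose
intersection is zero because $\I$ is closed. As $A$ is finite-dimensional,
$\m^N\subseteq\I$ for some $N$. Thus $\m^{N+1}\subseteq\m\I$. Since
$Fr_\lambda=Kr_\lambda+\m r_\lambda$, it follows that
\begin{equation}\label{eq:ideal}
\I\subseteq\sum_\lambda Fr_\lambda F+\m^{N+1}
\subseteq\sum_\lambda r_\lambda F+\m\I .
\end{equation}

Say that a finite set $B$ of paths ending at $i$ \emph{spans at $i$} if
$e_iF=KB+e_i\I$. The paths of length less than $N$ ending at $i$ form such a
set, and every such set contains $e_i$ because $\I\subseteq\m$. Hence
\[
H_i=\inf\{w(B)\mid B\text{ spans at }i\}
\]
is finite and at least $1$. For each vertex $j$ take any set $B_j$ that spans at
$j$, and fix a vertex $i$.

\smallskip
\emph{Step 1: a spanning family modulo $\m\I$.}
We have
$r_\lambda F=r_\lambda(KB_{j_\lambda}+e_{j_\lambda}\I)
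\subseteq Kr_\lambda B_{j_\lambda}+\m\I$. By \eqref{eq:ideal},
\[
e_iF=KB_i+e_i\I=KB_i+\sum_{i_\lambda=i}Kr_\lambda B_{j_\lambda}+e_i\m\I .
\]
So $e_iF/e_i\m\I$ is spanned by $B_i$ and the elements $r_\lambda b$ with
$i_\lambda=i$ and $b\in B_{j_\lambda}$.

\smallskip
\emph{Step 2: exchanging relations for paths.}
Since $\m^{N+1}\subseteq\m\I$, in this quotient $r_\lambda b$ is a finite linear
combination of paths $pb$ with $p$ occurring in $r_\lambda$. Each of these has
weight at most $c_\lambda w(b)$. Apply Lemma~\ref{lemma:exchange} to the elements
$r_\lambda b$ one after another. The outcome is a finite set $C$ of paths ending
at $i$ with
\begin{equation}\label{eq:upper}
e_iF=KC+e_i\m\I,
\qquad
w(C)\leq w(B_i)+\sum_{i_\lambda=i}c_\lambda w(B_{j_\lambda}).
\end{equation}

\smallskip
\emph{Step 3: removing the leftmost arrow.}
The set $C$ spans at $i$, so it contains $e_i$. Sort its other members by their
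leftmost arrow:
\[
C=\{e_i\}\sqcup\bigsqcup_{t(a)=i}aC_a ,
\]
where $C_a$ is a set of paths ending at $s(a)$. For $x\in e_{s(a)}F$, the element
$ax$ lies in $KC+\m\I=KC+\sum_{a'}a'\I$. Keeping only the terms whose leftmost
arrow is $a$, and erasing that arrow, we find $x\in KC_a+e_{s(a)}\I$. Thus $C_a$
spans at $s(a)$, and
\begin{equation}\label{eq:lower}
w(C)=1+\sum_{t(a)=i}w(a)w(C_a)\geq1+\sum_{t(a)=i}w(a)H_{s(a)} .
\end{equation}

Compare \eqref{eq:upper} with \eqref{eq:lower}, and let each $w(B_j)$ tend to
$H_j$. This gives \eqref{eq:weighted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:matrix}]
Take $w(a)=\rho$ for all arrows. As $\rho<1$, we may take
$c_\lambda=\rho^{d_\lambda}$. Then \eqref{eq:weighted} is row $i$ of
\eqref{eq:matrix}.
\end{proof}

\begin{remark}[Relation with the Hilbert series]
The proof never needs the value of $H_i$, but for the constant weight $\rho<1$ it
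is the number used in \cite{CT}. Indeed, let $\mathfrak r$ be the image of $\m$ in
$A$. A set that spans at $i$ has at least $\dim e_iA/e_i\mathfrak r^{q+1}$ members
of length at most $q$. Equality holds for all $q$ if its members of length $q$
are chosen to give a basis of $e_i\mathfrak r^q/e_i\mathfrak r^{q+1}$. Such a set
therefore has least weight, and
$H_i=\sum_q\dim(e_i\mathfrak r^q/e_i\mathfrak r^{q+1})\rho^q$.
\end{remark}

\section{Jacobian algebras and return paths}\label{sec:jacobian}

A \emph{return path} for an arrow $a$ is a path from $t(a)$ to $s(a)$. Only
return paths occur in $\partial_aW$, so bounding their weights gives a criterion
that does not involve $W$.

\begin{corollary}\label{corollary:criterion}
Let $w$ be a weight function on a finite $2$-acyclic quiver $Q$. For each arrow
$a$, let $c_a\geq0$ be a real number bounding the weights of all its return
paths. If
\begin{equation}\label{eq:criterion}
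\sum_{s(a)=j}w(a)-\sum_{t(a)=j}c_a\geq1
\qquad\text{for every vertex }j,
\end{equation}
then $Q$ has no Jacobi-finite potential over any field.
\end{corollary}

\begin{proof}
Suppose that $W$ is Jacobi-finite. Apply Theorem~\ref{theorem:weighted} to the
relations $\partial_aW\in e_{s(a)}\m e_{t(a)}$ and add up the $n$ inequalities
\eqref{eq:weighted}. We reach the contradiction
\[
n\leq\sum_j\Bigl(1-\sum_{s(a)=j}w(a)+\sum_{t(a)=j}c_a\Bigr)H_j\leq0 .
\qedhere
\]
\end{proof}

\begin{remark}
The criterion \cite[Theorem~4.5]{CT} involves a number $0<\rho<1$, a positive
vector $u$, and the least length $\ell(a)$ of a return path for $a$. It is the
case
\[
w(a)=\rho\,u_{t(a)}/u_{s(a)},\qquad c_a=\rho^{\ell(a)}u_{s(a)}/u_{t(a)}
\]
of Corollary~\ref{corollary:criterion}, since a path of length $q$ from $j$ to
$i$ then has weight $\rho^qu_i/u_j$.
\end{remark}

\section{Consequences and examples}\label{sec:examples}

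It remains to choose weights for the quivers in Theorem~\ref{theorem:examples}.
Proposition~\ref{proposition:regular} settles case (i), and
Proposition~\ref{proposition:circulant} settles cases (ii) and (iii).

\subsection{Regular quivers}

Here a constant weight is enough, and we use the same one as \cite{CT}.

\begin{proposition}\label{proposition:regular}
A finite $2$-acyclic quiver whose indegrees and outdegrees all equal $d\geq4$ has
no Jacobi-finite potential.
\end{proposition}

\begin{proof}
Put $w(a)=1/2$. Return paths have length at least $2$, so we may take $c_a=1/4$.
The left side of \eqref{eq:criterion} is $d/2-d/4\geq1$.
\end{proof}

\subsection{Circulant quivers}

On $Q_{k,n}$ we weight each arrow according to its step, which makes it
unnecessary to compute directed distances.

\begin{proposition}\label{proposition:circulant}
The quiver $Q_{k,n}$ has no Jacobi-finite potential if $k=2$ and $n\geq8$, or if
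$k\geq3$ and $n\geq2k+1$.
\end{proposition}

\begin{proof}
Let $\rho=3/4$, and give an arrow $a$ of step $\sigma$ the weight $\rho^\sigma$.
The steps of a return path for $a$ add up to a positive integer congruent to
$-\sigma$ modulo $n$, hence to at least $n-\sigma$. So we may take
$c_a=\rho^{n-\sigma}$. At every vertex, the left side of \eqref{eq:criterion} is
\[
\sum_{\sigma=1}^k(\rho^\sigma-\rho^{n-\sigma})
=(\rho+\cdots+\rho^k)(1-\rho^{n-k-1}).
\]
For $k=2$ and $n\geq8$ this is at least
\[
(\rho+\rho^2)(1-\rho^5)=\frac{21}{16}\cdot\frac{781}{1024}
=\frac{16401}{16384}>1 .
\]
For $k\geq3$ and $n\geq2k+1$ it is at least
\[
(\rho+\rho^2+\rho^3)(1-\rho^3)=\frac{111}{64}\cdot\frac{37}{64}
=\frac{4107}{4096}>1 .
\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{theorem:examples}. Each of the quivers
listed there answers Question~\ref{question} in the negative.

\end{document}
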